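\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Total variation flow with measure data]{The total variation flow with an arbitrary measure as initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the singular part of the limit solutions of the total variation flow in $\RN$, for every bounded Radon measure as initial datum. We prove that the limit solution is unique if the singular part of the datum is concentrated on a countably $\Hh^{N-1}$-rectifiable set. We also show that, on a purely unrectifiable set, the singular part of the solution need not be determined by the datum.
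\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The subject of this paper is the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\displaystyle u_t=\dive\Big(\frac{Du}{|Du|}\Big) & \text{in }(0,\infty)\times\RN,\\[2mm]
u(0)=\mu & \text{in }\RN,
\end{cases}
\end{equation}
where $N\ge2$ and $\mu$ belongs to the space $\M$ of bounded signed Radon measures on $\RN$. For data in $L^1(\RN)$, problem \eqref{P} is solved by a semigroup of contractions $S(t)$ (see \cite{BCN}, \cite{ACM}). We fix a radially nonincreasing function $\rho\ge0$ in $C^\infty_c(B_1)$ with integral $1$, and we set $\rho_\eps(x)=\eps^{-N}\rho(x/\eps)$. A map $u:[0,\infty)\to\M$ is a \emph{limit solution} of \eqref{P} if, for some sequence $\eps_n\to0$,
\begin{equation}\label{limit}
u_n(t):=S(t)(\rho_{\eps_n}*\mu)\weak u(t)\qquad\text{for every }t\ge0,
\end{equation}
in the duality with $C_c(\RN)$. We want to know which part of $\mu$ is still singular at time $t$, and whether $u$ depends on the sequence $\eps_n$. Throughout, $\nu_a$ and $\nu_s$ are the absolutely continuous and the singular part of $\nu\in\M$ with respect to Lebesgue measure, and $\|\nu\|=|\nu|(\RN)$.

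Limit solutions were introduced by Andreu, Caselles, Maz\'on and Moll in \cite{ACMM}. They characterized them for $\mu=f+\alpha\Hh^k\res\Gamma$, where $f\in L^1(\RN)\cap L^\infty(\RN)$, $\alpha>0$ is a constant, $k$ is an integer and $\Gamma$ is a $k$-dimensional manifold with bounded curvatures. For these data:
\begin{enumerate}
\item[i)] if $k<N-1$, then $u(t)_s=\mu_s$ for every $t$;
\item[ii)] if $k=N-1$, then $u(t)_s=(1-\frac{2t}{\alpha})^+\mu_s$.
\end{enumerate}
To our knowledge, both questions have remained open for general measures.

Persistent singularities are also known for other singular diffusions. For the subcritical fast diffusion equation a Dirac mass does not spread \cite{BrF}, and the admissible measures are described by a capacity \cite{Pi}. For the planar logarithmic diffusion, point masses decrease linearly in time \cite{V}. For the total variation flow on the line, a linear law for the loss of mass is proved in \cite{BF}.

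The flux in \eqref{P} has modulus at most $1$, so that a set cannot lose mass at a rate larger than its perimeter. The following standard example (see \cite{BCN}) shows that this rate can be attained.

\begin{example}
If $f=h\chi_{B_r}$ with $h>0$, then $S(t)f=(h-\frac{Nt}{r})^+\chi_{B_r}$, whose mass is $(\|f\|_1-t\Per(B_r))^+$. If $r\to0$ and $\|f\|_1$ is kept fixed, no mass is lost in the limit.
\end{example}

It is therefore natural to compare $\mu$ with the Hausdorff measure $\Hh:=\Hh^{N-1}$, as in \cite{RT}. Choose a Borel set $\Sigma_0$ of maximal $|\mu|$ measure among the $\Hh$-null sets. In its complement, choose a Borel set of maximal $|\mu|$ measure among those which are $\sigma$-finite for $\Hh$, and split it into a countably $\Hh$-rectifiable part $\Sigma_r$ and a purely unrectifiable part $\Sigma_u$. Let $\Sigma_d$ be the rest of $\RN$. Then
\begin{equation}\label{dec}
\mu=\mu_0+\theta\,\Hh\res\Sigma_r+\theta\,\Hh\res\Sigma_u+\mu_d,
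\end{equation}
where $\mu_0=\mu\res\Sigma_0$, the density $\theta$ is $\Hh$-integrable, and $\mu_d=\mu\res\Sigma_d$ vanishes on every set of finite $\Hh$ measure. Our results are the following.
\begin{enumerate}
\item[A.] For every $\mu$ in $\M$, every limit solution and every $t>0$,
$$
u(t)_s=\mu_0+\sgn(\theta)(|\theta|-2t)^+\,\Hh\res\Sigma_r+\sgn(\theta)\,\vartheta_t\,\Hh\res\Sigma_u,
$$
where $(|\theta|-c_2t)^+\le\vartheta_t\le(|\theta|-c_1t)^+$ and $c_1,c_2>0$ depend only on $N$. The initial rate of decrease is given by De Giorgi's measure. This is proved in Section 3, after a compactness result in Section 2.
\item[B.] If $\mu_s$ is concentrated on a countably $\Hh$-rectifiable set, the limit solution is unique (Section 4).
\item[C.] There is a measure of the form $\theta\,\Hh\res\Sigma_u$ which has two limit solutions with different singular parts (Section 5). Thus no formula in terms of the datum can replace the inequalities for $\vartheta_t$.
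\end{enumerate}

\begin{rem}
Let $\mu=\Hh^s\res K$, where $K$ is any Borel set with $0<\Hh^s(K)<\infty$. By A, we have $u(t)=\mu$ for all $t$ if $s<N-1$, and $u(t)\in L^1(\RN)$ for all $t>0$ if $s>N-1$. If $s=N-1$, the singular part disappears at a finite positive time, which is $\frac12$ when $K$ is rectifiable.
\end{rem}

\begin{rem}
Since $S(t)$ is a contraction in $L^1(\RN)$, one obtains the same limit solutions if only $\mu_s$ is mollified in \eqref{limit}. Note also that $\mu_d$ may have a singular part. By A this part disappears at once, but such data are not covered by B, and we do not discuss the uniqueness of $u(t)_a$ for them.
\end{rem}

\section{Existence and comparison of limit solutions}

We first show that limit solutions exist, and that their singular parts depend locally on the data.

\begin{theo}\label{exist}
Let $\mu\in\M$ and $\eps_n\to0$. Along a subsequence, \eqref{limit} holds for some $u$ and, for every $t>0$, $u_n(t)\to u(t)_a$ locally in measure, $|u_n(t)|\weak|u(t)|$, and the measure $\lambda_\mu(t):=(u(t)_s)^+$ satisfies
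\begin{equation}\label{lambda}
\int\eta\,d\lambda_\mu(t)=\lim_{k\to\infty}\lim_{n\to\infty}\int(u_n(t)-k)^+\eta\qquad\forall\eta\in C_c(\RN).
\end{equation}
If the same subsequence has these properties for $\nu\in\M$, then
\begin{equation}\label{local}
\lambda_\mu(t)\le\lambda_\nu(t)+(\mu-\nu)_s^+\qquad\text{as measures.}
\end{equation}
\end{theo}

\begin{rem}\label{conv}
Passing to a further subsequence does not change $u$. Hence, whenever a limit solution is given and an auxiliary measure $\nu$ is introduced, we may and will assume that $\lambda_\nu(t)$ is defined along the same sequence. By \eqref{local}, $\lambda_\mu(t)\le\mu_s^+$, and if $\mu\le\nu$ on a Borel set $E$ (that is, $\mu\res E\le\nu\res E$), then $\lambda_\mu(t)\le\lambda_\nu(t)$ on $E$. Moreover $u(t)_s=\lambda_\mu(t)-\lambda_{-\mu}(t)$.
\end{rem}

We recall some known facts. Let $X=BV(\RN)\cap L^\infty(\RN)$ and $J(w)=|Dw|(\RN)$. If $z$ is a bounded vector field with $\dive z\in L^1_{\rm loc}$, and $w\in BV_{\rm loc}$ is bounded, the formula
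$$
\int\eta\,d(z,Dw)=-\int w\,\eta\dive z-\int w\,z\cdot\nabla\eta
$$
defines a Radon measure with $|(z,Dw)|\le\|z\|_\infty|Dw|$. It equals $z\cdot\nabla w$ in every open set where $w$ is Lipschitz. If $p$ is Lipschitz and nondecreasing, then
\begin{equation}\label{chain}
\frac{d(z,Dp(w))}{d|Dp(w)|}=\frac{d(z,Dw)}{d|Dw|}\qquad|Dp(w)|\text{-a.e.}
\end{equation}
(see \cite{An}, \cite{CD}). We say that $(v,\zeta)$ is a \emph{solution with source} $q\in L^1(0,\tau;L^1_{\rm loc})$ if $v\in W^{1,1}(0,\tau;L^1_{\rm loc})$ is bounded, $\zeta$ is measurable, $|\zeta|\le1$ and, for almost every $t$,
$$
v(t)\in BV_{\rm loc},\qquad v_t=\dive\zeta+q,\qquad(\zeta,Dv)=|Dv|.
$$

On $L^2(\RN)$, $S(t)$ is the gradient flow of $J$. It is odd, it preserves order, it commutes with isometries, and it is a contraction for every $L^p$ norm. If $f\in X$ and $u(t)=S(t)f$, then $u(t)\in X$, $u_t\in L^2((0,\infty)\times\RN)$, and there is a field $z$ such that $(u,z)$ is a solution with zero source (see \cite{BCN}, \cite{ACM}). In particular, for $w\in X$,
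\begin{equation}\label{flux}
\Big|\int w\dive z\Big|\le J(w),\qquad\Big|\int(u(t)-f)\,w\Big|\le t\,J(w).
\end{equation}
If $p$ is Lipschitz and nondecreasing, $p(0)=0$, $P(s)=\int_0^sp$, and $\eta$ is bounded and Lipschitz, then \eqref{chain} gives
\begin{equation}\label{der}
\frac{d}{dt}\int P(u)\,\eta=\int p(u)\,u_t\,\eta=-\int\eta\,d|Dp(u)|-\int p(u)\,z\cdot\nabla\eta .
\end{equation}

We write $T_k(s)=\max(-k,\min(s,k))$. For $k\ge0$ and $h>0$ we set $p_{h,k}(s)=\frac1hT_h((s-k)^+)$ and $P_{h,k}(s)=\int_0^sp_{h,k}$. Then
\begin{equation}\label{Pp}
0\le P_{h,k}(s)\le(s-k)\,p_{h,k}(s),
\end{equation}
and $p_{h,k}(s)\uparrow\chi_{\{s>k\}}$, $P_{h,k}(s)\uparrow(s-k)^+$ as $h\downarrow0$. The next lemma is a form of the Kato inequality on which the $L^1$ theory of \cite{BCN} rests.

\begin{lemma}\label{kato}
Let $u=S(\cdot)f$ with $f\in X$, let $z$ be its field, and let $(v,\zeta)$ be a solution with source $q$. If $k\ge0$, $0\le s\le t\le\tau$, and $\eta\ge0$ is Lipschitz with compact support, then
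\begin{multline*}
\int(u(t)-v(t)-k)^+\eta\le\int(u(s)-v(s)-k)^+\eta+\int_s^t\!\!\int|q|\,\eta\\
-\int_s^t\!\!\int_{\{u-v>k\}}(z-\zeta)\cdot\nabla\eta .
\end{multline*}
If $v=S(\cdot)g$ with $g\in X$, it is enough that $\eta$ be constant outside a compact set.
\end{lemma}

\begin{proof}
We have $(z-\zeta,D(u-v))=|Du|-(\zeta,Du)+|Dv|-(z,Dv)\ge0$. By \eqref{chain}, also $(z-\zeta,Dp_{h,k}(u-v))\ge0$. Therefore
$$
\frac{d}{dt}\int P_{h,k}(u-v)\,\eta\le\int|q|\,\eta-\int p_{h,k}(u-v)\,(z-\zeta)\cdot\nabla\eta .
$$
We integrate in time and let $h\to0$. For the last statement, take first $k>0$ and replace $\eta$ by $\eta\min(1,(2-|x|/R)^+)$. At each time the set $\{u-v>k\}$ has measure at most $\|f-g\|_1/k$, so the additional term vanishes as $R\to\infty$. The case $k=0$ follows by letting $k\to0$.
\end{proof}

In particular, for $f,g\in X$ and $k>0$ we obtain the tail estimate
\begin{equation}\label{tail}
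\int(S(t)f-S(t)g-k)^+\eta\le\int(f-g-k)^+\eta+\frac{2t}{k}\|\nabla\eta\|_\infty\|f-g\|_1 .
\end{equation}
Bounds for approximate solutions on their superlevel sets are used in \cite{BCO} to exclude concentration in an elliptic problem. Here \eqref{tail} will serve to compare two sequences which do concentrate.

\begin{proof}[Proof of Theorem \ref{exist}]
The data $\rho_{\eps_n}*\mu$ belong to $X$, and $\|u_n(t)\|_1\le\|\mu\|$. We use the homogeneity argument of \cite{BC}. Since $S(at)(af)=aS(t)f$ for $a>0$, the contraction property gives
\begin{equation}\label{time}
\|u_n(at)-u_n(t)\|_1\le2|a-1|\,\|\mu\| .
\end{equation}
Hence $\|\partial_tu_n(t)\|_1\le2\|\mu\|/t$. By \eqref{der} with $p=T_k$ and $\eta=1$,
$$
J(T_k(u_n(t)))\le2k\|\mu\|/t
$$
for almost every $t>0$, and for every $t>0$ by lower semicontinuity. We can thus extract a subsequence such that, for all rational $t>0$ and all integers $k$, $T_k(u_n(t))$ converges in $L^1_{\rm loc}$ and $u_n(t)^\pm$ converges weakly$^*$ to a measure $m^\pm(t)$. By \eqref{time} the same is true for every $t>0$. Since $|\{|u_n(t)|>k\}|\le\|\mu\|/k$, the sequence $u_n(t)$ converges locally in measure to a function $v(t)$, which is integrable by Fatou's lemma. Consequently
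$$
0\le(u_n(t)-k)^+=u_n(t)^+-T_k(u_n(t))^+\weak m^+(t)-T_k(v(t))^+ .
$$
So the measure $\lambda_\mu(t):=m^+(t)-v(t)^+$ is nonnegative and satisfies \eqref{lambda}. In the same way $m^-(t)=v(t)^-+\lambda_{-\mu}(t)$, and \eqref{limit} holds with $u(t)=v(t)+\lambda_\mu(t)-\lambda_{-\mu}(t)$.

Let now $w_n(t)=S(t)(\rho_{\eps_n}*\nu)$, and let $\varphi\in L^1(\RN)$ be the density of $(\mu-\nu)_a$. We have
\begin{gather*}
(u_n-2k)^+\le(w_n-k)^++(u_n-w_n-k)^+,\\
(\rho_{\eps_n}*(\mu-\nu)-k)^+\le\rho_{\eps_n}*(\mu-\nu)_s^++(\rho_{\eps_n}*\varphi-k)^+ .
\end{gather*}
We apply \eqref{tail} and let first $n$, then $k$, tend to infinity. This proves \eqref{local}. The choice $\nu=0$ gives $\lambda_{\pm\mu}(t)\le\mu_s^\pm$. Thus $\lambda_\mu(t)$, $\lambda_{-\mu}(t)$ and Lebesgue measure are mutually singular. It follows that $v(t)=u(t)_a$, $\lambda_\mu(t)=(u(t)_s)^+$ and $m^+(t)+m^-(t)=|u(t)|$.
\end{proof}

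\section{Evolution of the singular part}

This section contains our main result.

\begin{theo}\label{main}
There are constants $c_1,c_2>0$, depending only on $N$, with the following property. Let $\mu\in\M$ be decomposed as in \eqref{dec}, and let $u$ be a limit solution of \eqref{P}. Then, for every $t>0$,
$$
u(t)_s=\mu_0+\sgn(\theta)(|\theta|-2t)^+\,\Hh\res\Sigma_r+\sgn(\theta)\,\vartheta_t\,\Hh\res\Sigma_u,
$$
where $(|\theta|-c_2t)^+\le\vartheta_t\le(|\theta|-c_1t)^+$ $\Hh$-almost everywhere on $\Sigma_u$.
\end{theo}

The following statements are read directly from this formula.

\begin{cor}
A limit solution belongs to $L^1(\RN)$ for every $t>0$ if and only if $\mu$ vanishes on all sets of finite $\Hh$ measure. It belongs to $L^1(\RN)$ for some $t>0$ if and only if $|\mu|\le C\Hh$ for some constant $C$. In all cases, $\|u(t)_s-\mu_0\|\to0$ as $t\to\infty$.
\end{cor}

Although $\vartheta_t$ may depend on the limit solution, the initial loss of mass does not. For a compact set $K$ and $L>0$, let
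$$
\sigma_L(K)=\inf\Big\{\int|\nabla\eta|+L\int|\eta|\ :\ \eta\in{\rm Lip}_c(\RN),\ \eta\ge1\text{ on }K\Big\},
$$
and let $\sigma(K)=\sup_L\sigma_L(K)$. By the coarea formula, this is the value on $K$ of the measure introduced by De Giorgi for thin obstacle problems (see \cite{DCP}).

\begin{theo}\label{rate}
Let $K$ be compact with $\Hh(K)<\infty$, and assume that $\mu\ge a\Hh$ on $K$ for some $a>0$. Then every limit solution of \eqref{P} satisfies, for $t>0$,
$$
\frac{a}{a+c_2t}\,\sigma(K)\le\frac{\mu(K)-u(t)(K)}{t}\le\sigma(K).
$$
\end{theo}

We begin by bounding the loss of mass from above. By a \emph{graph} we mean a set which, after a rotation, has the form $\{(y,g(y)):y\in\R^{N-1}\}$.

\begin{lemma}\label{cut}
Let $K$ be compact with $\Hh(K)<\infty$. Then $\sigma(K)\le c_2\Hh(K)$ with $c_2=c_2(N)$, and $\sigma(K)\le2\Hh(K)$ if $K$ lies in a $C^1$ graph. For every $\delta>0$ there is a Lipschitz function $\eta_\delta$, vanishing where $\dist(x,K)\ge\delta$, such that
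\begin{equation}\label{etad}
\chi_K\le\eta_\delta\le1,\qquad\int|\nabla\eta_\delta|\le\sigma(K)+\delta .
\end{equation}
Every limit solution satisfies $|\mu(K)-u(t)(K)|\le t\,\sigma(K)$.
\end{lemma}

\begin{proof}
Given $h>0$, cover $K$ by finitely many balls $B_{r_i}(x_i)$ with $r_i<h$ and $\sum r_i^{N-1}\le C(N)\Hh(K)+h$. The function
$$
\eta(x)=\max_i\min\big(1,(2-|x-x_i|/r_i)^+\big)
$$
shows that $\sigma_L(K)\le C(N)(1+Lh)\sum r_i^{N-1}$. Letting $h\to0$ gives the first bound.

If $K=\{(y,g(y)):y\in K'\}$ with $g\in C^1$, we take $\eta=\psi(y)(1-|x_N-g(y)|/h)^+$, where $\psi\in C_c^\infty(\R^{N-1})$ and $\psi\ge\chi_{K'}$. Then
$$
\sigma_L(K)\le2\int\psi\sqrt{1+|\nabla g|^2}\,dy+h\int(|\nabla\psi|+L\psi)\,dy .
$$
We let $h\to0$, and then let $\psi$ decrease to $\chi_{K'}$.

Next, choose $\eta$ which attains $\sigma_{1/\delta}(K)$ up to an error $\delta$. By truncation we may assume $0\le\eta\le1$. Then $\eta_\delta=\eta\,(1-\dist(\cdot,K)/\delta)^+$ satisfies \eqref{etad}. By \eqref{flux} and \eqref{limit}, $|\int\eta_\delta\,d(\mu-u(t))|\le t(\sigma(K)+\delta)$. Since $\eta_\delta\to\chi_K$ at every point as $\delta\to0$, the last statement follows.
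\end{proof}

We turn to the bounds in the opposite direction. For a nonnegative function or measure $\nu$, let
$$
[\nu]=\sup_{x\in\RN,\ r>0}r^{1-N}\nu(B_r(x)).
$$
By the inequality of Meyers and Ziemer \cite{MZ}, there is $C_0=C_0(N)$ such that
\begin{equation}\label{MZ}
\int f\,|w|\le C_0\,[f]\,J(w)\qquad\text{for all }f,w\in X\text{ with }f\ge0 .
\end{equation}

\begin{lemma}\label{small}
There is $c_0=c_0(N)>0$ such that $\lambda_\nu(t)=0$ whenever $\nu\in\M$ is nonnegative and
$$
\limsup_{r\to0}r^{1-N}\nu(B_r(x))<c_0t\qquad\text{for $\nu$-almost every }x .
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $f\in X$, $f\ge0$, $f\ne0$, and let $w(t)=S(t)f$. We claim that $w(t)=0$ for $t\ge C_*[f]$, where $C_*=C_*(N)$.

The number $M=\sup_{t\ge0}[w(t)]$ is finite, because $w(t)$ is bounded in $L^1$ and in $L^\infty$. Fix $x_0$ and $\ell>0$, and put
$$
\eta(x)=e^{-|x-x_0|/\ell},\qquad k=\frac{4C_0M}{\ell},\qquad p=p_{h,k},\qquad P=P_{h,k}.
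$$
Since $|\nabla\eta|=\eta/\ell$ and $k\,p(w)\le w\,p(w)$, we deduce from \eqref{der}, \eqref{MZ} and \eqref{Pp} that
\begin{align*}
\frac{d}{dt}\int P(w)\eta&\le-J(p(w)\eta)+\frac2\ell\int p(w)\eta\\
&\le\Big(-\frac1{C_0M}+\frac{2}{k\ell}\Big)\int w\,p(w)\eta\le-\frac1{2C_0M}\int P(w)\eta .
\end{align*}
Moreover,
$$
\int f\eta=\int_0^\infty e^{-s}\Big(\int_{B_{s\ell}(x_0)}f\Big)ds\le(N-1)!\,[f]\,\ell^{N-1}.
$$
Letting $h\to0$ we get
$$
\int(w(t)-k)^+\eta\le(N-1)!\,e^{-t/(2C_0M)}[f]\,\ell^{N-1}.
$$
Now take $\ell=Lr$ with $L\ge1$, so that $w\le k+e\,(w-k)^+\eta$ on $B_r(x_0)$. Integrating over this ball, we find $C_1=C_1(N)\ge1$ such that
$$
[w(t)]\le\frac{C_1M}{L}+C_1L^{N-1}e^{-t/(2C_0M)}[f]\qquad\text{for all }t\ge0,\ L\ge1 .
$$
The choice $L=2C_1$ yields $M\le C_2[f]$ with $C_2=(2C_1)^N$. The choice $L=4C_1C_2$ then yields $C_3=C_3(N)$ such that $[w(C_3[f])]\le\frac12[f]$. By iteration, there is a nondecreasing sequence of times $t_j\le2C_3[f]$ with $[w(t_j)]\le2^{-j}[f]$. As $w$ is continuous in $L^2$, the claim holds with $C_*=2C_3$.

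\emph{Step 2.} Let $c_0=2^{1-N}/C_*$. Up to a $\nu$-null set, $\RN$ is a countable union of Borel sets $E$ with the following property: for some $\delta>\operatorname{diam}E$, one has $\nu(B_r(x))\le c_0t\,r^{N-1}$ for all $x\in E$ and $r\le\delta$. If a ball of radius $r$ contains a point $x$ of $E$, its intersection with $E$ lies in $B_{\min(2r,\delta)}(x)$. Hence
$$
[\rho_\eps*(\nu\res E)]\le[\nu\res E]\le2^{N-1}c_0t=t/C_* .
$$
By Step 1, $\lambda_{\nu\res E}(t)=0$, and so $\lambda_\nu(t)(E)=0$ by Remark \ref{conv}. Since $\lambda_\nu(t)\le\nu$, the proof is complete.
\end{proof}

The exact constant on rectifiable sets comes from a comparison with a one-dimensional solution. No bound on the curvatures is needed, because we allow a source which is small in $L^1$.

\begin{lemma}\label{graph}
Let $g:\R^{N-1}\to\R$ be Lipschitz with constant $\delta\le1$, let $B\subset\R^{N-1}$ be an open ball, and let $\tau>0$. Let $\nu$ be the image of the measure $2\tau\chi_B\,dy$ under $y\mapsto(y,g(y))$. Then $\lambda_\nu(\tau)\le C\delta\,\nu$, where $C$ depends only on $N$ and $\rho$.
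\end{lemma}

\begin{proof}
Let $b_0\le1$ be the radius of $\supp\rho$, and let $\bar\rho(s)=\int\rho(y,s)\,dy$. This function is even, it vanishes for $|s|\ge b_0$, and $\bar\rho\,'<0$ on $(0,b_0)$. For $0<t<\tau$, define $b(t)\in(0,b_0)$ by
$$
\int_{-b(t)}^{b(t)}\big(\bar\rho(s)-\bar\rho(b(t))\big)\,ds=\frac t\tau .
$$
Differentiation gives $\frac{d}{dt}\big(2\tau\bar\rho(b(t))\big)=-1/b(t)$. Hence the functions
$$
W(t,s)=2\tau\min\big(\bar\rho(s),\bar\rho(b(t))\big),\qquad Y(t,s)=-T_1\big(s/b(t)\big)
$$
satisfy
$$
W_t=Y_s,\quad YW_s=|W_s|,\quad\int|Y_s|\,ds=2,\quad W(0)=2\tau\bar\rho,\quad W(\tau)=0 .
$$

Let $\eps=\eps_n$. By mollification we find a smooth function $g_\eps$ with $|g_\eps-g|\le\delta\eps$, $|\nabla g_\eps|\le\delta$ and $|D^2g_\eps|\le C\delta/\eps$. For $x=(y,x_N)$ put
$$
s(x)=\frac{x_N-g_\eps(y)}{\eps},\qquad\mathbf n=\frac{\nabla s}{|\nabla s|}.
$$
Then $|\nabla s|\le2/\eps$, $|\mathbf n-e_N|\le C\delta$ and $|\dive\mathbf n|\le C\delta/\eps$. With $\psi(s)=\min(1,(2-|s|)^+)$, we define
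$$
v=\frac1\eps W(t,s(x)),\qquad\zeta=Y(t,s(x))\big[e_N+\psi(s(x))(\mathbf n-e_N)\big].
$$
The bracket is a convex combination of unit vectors, so $|\zeta|\le1$. It equals $\mathbf n$ wherever $\nabla v\ne0$, so $\zeta\cdot\nabla v=|\nabla v|$. Since $\dive(Ye_N)=v_t$, the pair $(v,\zeta)$ is a solution with source $q=-\dive(Y\psi\,(\mathbf n-e_N))$, and
$$
|q|\le\frac{C\delta}{\eps}(|Y_s|+1)\chi_{\{|s|\le2\}},\qquad\int|q|\,dx_N\le C\delta .
$$
If $\dist(y,\R^{N-1}\setminus B)>\eps$, then
$$
\rho_\eps*\nu(x)=\frac{2\tau}{\eps}\int_{\{|\xi|<1\}}\rho\Big(\xi,\ s(x)+\frac{g_\eps(y)-g(y-\eps\xi)}{\eps}\Big)\,d\xi .
$$
The last quotient is at most $2\delta$ in modulus. At these points we therefore have $|\rho_\eps*\nu-v(0)|\le C\tau\delta\eps^{-1}\chi_{\{|s|\le3\}}$.

Let $w_n(t)=S(t)(\rho_{\eps_n}*\nu)$, and let $\eta\ge0$ be Lipschitz with compact support in $B\times\R$. Since $v\ge0$ and $v(\tau)=0$, Lemma \ref{kato} gives, for $k>0$ and large $n$,
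$$
\int(w_n(\tau)-k)^+\eta\le C\tau\delta\int\sup_{|x_N-g(y)|\le4\eps_n}\eta(y,x_N)\,dy+\frac{2\tau}{k}\|\nabla\eta\|_\infty\|\nu\| .
$$
By \eqref{lambda}, $\int\eta\,d\lambda_\nu(\tau)\le C\delta\int\eta\,d\nu$. This suffices, because $\lambda_\nu(\tau)\le\nu$ is concentrated on $B\times\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use three standard facts (see \cite[Chapter 2]{AFP}). First, the set where a finite nonnegative measure has positive upper $(N-1)$-density is $\sigma$-finite for $\Hh$. Second, if $\Hh(E)<\infty$, then $\limsup_{r\to0}r^{1-N}\Hh(E\cap B_r(x))\le\omega_{N-1}$ for $\Hh$-almost every $x\in E$, where $\omega_{N-1}$ is the volume of the unit ball of $\R^{N-1}$. Third, for every $\delta>0$, the set $\Sigma_r$ is covered up to an $\Hh$-null set by countably many $C^1$ graphs with Lipschitz constant at most $\delta$.

Let $\lambda=\lambda_\mu(t)$. Since $\lambda\le\mu^+$, on $\Sigma_r\cup\Sigma_u$ we can write $\lambda=\beta\Hh$ with $0\le\beta\le\theta^+$. If $K$ is compact and $\Hh(K)<\infty$, then $|K|=0$, and Lemma \ref{cut} gives
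$$
\lambda(K)\ge u(t)(K)\ge\mu(K)-t\,\sigma(K).
$$
By inner regularity and the bounds on $\sigma(K)$, we obtain $\lambda=\mu_0^+$ on $\Sigma_0$, $\beta\ge(\theta-2t)^+$ on $\Sigma_r$, and $\beta\ge(\theta-c_2t)^+$ on $\Sigma_u$.

The measure $\mu_d^+$ has zero upper $(N-1)$-density at $\mu_d^+$-almost every point, so $\lambda_{\mu_d^+}(t)=0$ by Lemma \ref{small}. As $\mu\le\mu_d^+$ on $\Sigma_d$, we have $\lambda(\Sigma_d)=0$.

Let $c_1=c_0/(2\omega_{N-1})$, and let $E\subset\Sigma_u$ with $\Hh(E)<\infty$. Lemma \ref{small} applies to $\nu=c_1t\,\Hh\res E$, and \eqref{local} gives $\lambda\le(\theta-c_1t)^+\Hh$ on $E$. Thus $\beta\le(\theta-c_1t)^+$ on $\Sigma_u$.

Finally, fix $\delta\le1$ and one of the graphs which cover $\Sigma_r$. Let $\nu$ be as in Lemma \ref{graph}, with $\tau=t$ and an arbitrary ball $B$. On the part of the graph above $B$ we have $2t(1-\delta)\Hh\le\nu\le2t\Hh$. By \eqref{local} and Lemma \ref{graph},
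$$
\beta\le2tC\delta+(\theta-2t(1-\delta))^+
$$
almost everywhere on the corresponding part of $\Sigma_r$, hence almost everywhere on $\Sigma_r$. Letting $\delta\to0$ along a sequence, we conclude that $\beta=(\theta-2t)^+$ on $\Sigma_r$.

The same arguments apply to $-\mu$, and $u(t)_s=\lambda_\mu(t)-\lambda_{-\mu}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The upper bound is contained in Lemma \ref{cut}. Fix $L>0$. For $\varphi\in C(K)$, let $\pi(\varphi)$ be the infimum of $\int|\nabla\eta|+L\int|\eta|$ over all $\eta\in{\rm Lip}_c(\RN)$ with $\eta\ge\varphi$ on $K$. The functional $\pi$ is sublinear, and $\pi(\varphi)=0$ if $\varphi\le0$. By the Hahn--Banach theorem there is a measure $\nu\ge0$ on $K$ such that
$$
\nu(K)=\sigma_L(K),\qquad\int\eta\,d\nu\le\int|\nabla\eta|+L\int|\eta|\quad\forall\eta\in{\rm Lip}_c(\RN).
$$
For compact $K'\subset K$ it follows that $\nu(K')\le\sigma_L(K')\le c_2\Hh(K')$. Hence $b\nu\le\mu$ on $K$, where $b=a/c_2$.

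Let $f=b\,\rho_{\eps_n}*\nu$ and $w(t)=S(t)f$. For $\varphi\in X$ we have $\int f\varphi\le b(J(\varphi)+L\|\varphi\|_1)$, and so, by \eqref{flux},
$$
\int w(t)\,\varphi\le(b+t)J(\varphi)+bL\|\varphi\|_1 .
$$
We take $\varphi=p_{h,k}(w(t))$ with $k\ge bL$. By \eqref{Pp} and \eqref{der},
$$
\int P_{h,k}(w)\le(b+t)\,J(p_{h,k}(w))=-(b+t)\frac{d}{dt}\int P_{h,k}(w).
$$
Thus $(b+t)\int P_{h,k}(w(t))$ is nonincreasing. Letting $h\to0$ and using \eqref{lambda}, we get $\|\lambda_{b\nu}(t)\|\le b^2\nu(K)/(b+t)$. Now \eqref{local} yields
$$
u(t)(K)\le\lambda_\mu(t)(K)\le\frac{b^2\nu(K)}{b+t}+\mu(K)-b\nu(K)=\mu(K)-\frac{bt}{b+t}\,\sigma_L(K).
$$
It remains to let $L\to\infty$.
\end{proof}

\section{Uniqueness of the limit solution for rectifiable data}

Recall that every $\Hh$-null set is countably $\Hh$-rectifiable. The next result thus allows an arbitrary $\mu_0$ in \eqref{dec}.

\begin{theo}\label{uniq}
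Let $\mu\in\M$, and assume that $\mu_s$ is concentrated on a countably $\Hh$-rectifiable set. Then \eqref{P} has exactly one limit solution $u$, and $u$ does not depend on $\rho$. In particular, $S(t)(\rho_\eps*\mu)\weak u(t)$ as $\eps\to0$, for every $t\ge0$.
\end{theo}

\begin{rem}
Two mollifications of a singular measure are in general far apart in $L^1(\RN)$, so the contraction property is not enough. We apply it away from the singular set. The resulting boundary term is small because, by Theorem \ref{main}, both approximations emit the largest possible flux.
\end{rem}

\begin{proof}
If the limit solutions $u$ and $w$, with data $\mu$ and $\nu$, are obtained along the same sequence, then $\|u(t)-w(t)\|\le\|\mu-\nu\|$. It is therefore enough to prove the theorem for a class of data which is dense in norm. So we assume that
$$
\mu=f+\sum_{j=0}^m\nu_j,
$$
where $f\in L^1(\RN)$, the $\nu_j$ are concentrated on pairwise disjoint compact sets $K_j$, $\Hh(K_0)=0$, and, for $j\ge1$, $K_j$ lies in a $C^1$ graph and $\nu_j=\theta_j\Hh\res K_j$ with a constant $\theta_j\ne0$. We put $t_0=\infty$, $e_0=1$, and $t_j=|\theta_j|/2$, $e_j=\sgn\theta_j$ for $j\ge1$.

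Let $u$ and $\tilde u$ be two limit solutions, possibly associated with different kernels. Let $(u_n,z_n)$ and $(\tilde u_n,\tilde z_n)$ be their approximations, chosen as in Theorem \ref{exist}. Let $\eta_j$ be the function $\eta_\delta$ of Lemma \ref{cut} for $K_j$, so that $\int|\nabla\eta_j|\le2\Hh(K_j)+\delta$. For small $\delta$ these functions have disjoint supports. We denote by $\omega(n,\delta)$ any quantity such that $\limsup_{\delta\to0}\limsup_{n\to\infty}|\omega(n,\delta)|=0$.

Let $t\le t_j$ be positive and finite. By the equation and Theorem \ref{main},
\begin{align*}
\int_0^t\!\!\int z_n\cdot\nabla\eta_j&=\int(u_n(0)-u_n(t))\,\eta_j=\mu(K_j)-u(t)(K_j)+\omega(n,\delta)\\
&=2t\,e_j\Hh(K_j)+\omega(n,\delta).
\end{align*}
Hence the nonnegative function $|\nabla\eta_j|-e_jz_n\cdot\nabla\eta_j$ has integral $\omega(n,\delta)$ over $(0,t)\times\RN$. The same holds for $\tilde z_n$, and by subtraction
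\begin{equation}\label{sat}
\int_0^t\!\!\int|(z_n-\tilde z_n)\cdot\nabla\eta_j|=\omega(n,\delta)\qquad\text{if }t\le t_j .
\end{equation}

Set $\phi_t=1-\sum_{\{j:\,t_j>t\}}\eta_j$. We claim that, for every $t\ge0$,
\begin{equation}\label{claim}
\int|u_n(t)-\tilde u_n(t)|\,\phi_t=\omega(n,\delta).
\end{equation}
This is true for $t=0$, since the mollifications of $f$ converge in $L^1(\RN)$ and $\phi_0$ is continuous and vanishes on every $K_j$. Suppose that \eqref{claim} holds at a time $s$, and let $t>s$ be such that no $t_j$ lies in $(s,t)$. We apply Lemma \ref{kato} with $k=0$ and $\eta=\phi_s$, first to $u_n-\tilde u_n$ and then to $\tilde u_n-u_n$. By \eqref{sat},
$$
\int|u_n(t)-\tilde u_n(t)|\,\phi_s=\omega(n,\delta).
$$
The difference $\phi_t-\phi_s$ is the sum of the $\eta_j$ with $t_j=t$. For these indices, Theorems \ref{exist} and \ref{main} give
$$
\int|u_n(t)|\,\eta_j=|u(t)|(K_j)+\omega(n,\delta)=\omega(n,\delta),
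$$
and the same for $\tilde u_n$. So \eqref{claim} holds at time $t$. Every time is reached in finitely many such steps, which proves the claim.

Since $\phi_t\to1$ almost everywhere as $\delta\to0$, Fatou's lemma and \eqref{claim} give $u(t)_a=\tilde u(t)_a$ for $t>0$. The singular parts coincide by Theorem \ref{main}.
\end{proof}

\section{A non uniqueness result}

We finally show that rectifiability cannot be dropped from Theorem \ref{uniq}.

\begin{theo}\label{non}
For every $N\ge2$ there exist a bounded purely unrectifiable Borel set $\Sigma$ with $\Hh(\Sigma)<\infty$, and a bounded function $\theta\ge0$, such that problem \eqref{P} with datum $\theta\,\Hh\res\Sigma$ has two limit solutions whose singular parts at time $t=1$ are different.
\end{theo}

The datum will look, at alternating scales, like many small copies of one of two functions. The first function is extinct at time $1$ and the second is not. For $f\in L^1(\RN)\cap L^\infty(\RN)$ let
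$$
\|f\|_*=\sup\Big\{\int fw\ :\ w\in C_c^\infty(\RN),\ \int|\nabla w|\le1\Big\},
$$
so that $\int fw\le\|f\|_*J(w)$ for all $w\in X$. The rescaled function $f^{(r)}(x)=r^{-1}f(x/r)$ satisfies
$$
\|f^{(r)}\|_*=\|f\|_*,\qquad\int f^{(r)}=r^{N-1}\int f,\qquad S(t)f^{(r)}=(S(t)f)^{(r)} .
$$
We call \emph{profile} a nonnegative function in $X$ with compact support and integral $1$. Our first profile is
$$
f_0=\frac NR\,\chi_{B_R},\qquad\text{where }\Per(B_R)=1 .
$$
Observe that $\|f\|_*\le1$ whenever $0\le f\le\dive V$ for a Lipschitz field $V$ with $|V|\le1$. The choice $V=x/\max(R,|x|)$ gives $\|f_0\|_*\le1$.

By \eqref{flux}, the extinction time of $f$ is at least $\|f\|_*$ (see \cite{BBCN} for a general study of this relation). We need a profile for which the inequality is strict.

\begin{lemma}\label{slow}
There is a profile $f_1$ with $\|f_1\|_*\le1$ and $S(1)f_1\ne0$.
\end{lemma}

\begin{proof}
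Let $d$ be the distance from the ellipsoid $\{x_1^2/4+x_2^2+\dots+x_N^2\le1\}$. It is convex, and smooth where it is positive. Let $\gamma$ be smooth and nondecreasing, with $\gamma=0$ on $(-\infty,\frac12]$ and $\gamma=1$ on $[1,\infty)$. The field $V=\gamma(d)\nabla d$ is smooth, $|V|\le1$ and $\dive V\ge0$. Let $f=\psi\dive V$, where $\psi\in C_c^\infty(\RN)$, $0\le\psi\le1$, and $\psi=1$ on $\{d\le2\}$. Then $\|f\|_*\le1$.

Suppose that $S(1)f=0$, and let $z$ be the field of $S(\cdot)f$. Let $A=\{1<d<2\}$ and $w=\min(1,(2-d)^+)$. Then
$$
|A|=-\int V\cdot\nabla w=\int fw=\int_0^1\!\!\int z\cdot\nabla w=-\int_0^1\!\!\int_Az\cdot\nabla d .
$$
Since $|z|\le1$, this forces $z=-\nabla d$ almost everywhere in $(0,1)\times A$. Hence $S(t)f=(1-t)\Delta d$ in $A$, and the condition on the pairing becomes
$$
-\nabla d\cdot\nabla\Delta d=|\nabla\Delta d|\qquad\text{in }A.
$$
So $\nabla\Delta d$ is parallel to $\nabla d$, and $\Delta d$ is constant on the connected hypersurface $\{d=\frac32\}$. However, $\Delta d=\sum_i\kappa_i/(1+d\kappa_i)$, where the $\kappa_i$ are the principal curvatures at the nearest point of the ellipsoid. They are all equal to $2$ at $(2,0,\dots,0)$, and they are at most $1$ at $(0,\dots,0,1)$. This is a contradiction. We take $f_1=f^{(r)}$, with $r$ such that the integral is $1$.
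\end{proof}

On the other hand, copies of $f_0$ are almost extinct at time $1$, provided the norm $\|\cdot\|_*$ of their sum is close to $1$.

\begin{lemma}\label{fast}
Let $F=a\chi_E$, where $E$ is bounded and $a|E|=\Per(E)=1$. If $\|F\|_*\le1+\kappa$ with $0<\kappa\le1$, then $\|S(1)F\|_1\le4\sqrt\kappa$.
\end{lemma}

\begin{proof}
Let $w(t)=S(t)F\ge0$, with field $z$. Put $\varphi=F/(1+\kappa)$ and $v(t)=F-t\varphi$ for $0\le t\le1$. Note that $\|\varphi\|_*\le1$ and $J(F)=\|F\|_2^2=a$. Using \eqref{flux} and $\int w\dive z=-J(w)$, we find
$$
\frac12\frac{d}{dt}\|w-v\|_2^2=\int(\dive z+\varphi)(w-v)\le J(v)-\int\varphi v\le\kappa a .
$$
On $E_t=E\cap\{w(t)=0\}$ we have $|w(t)-v(t)|\ge(1-t)a$. Therefore
$$
a|E_t|\le\min\big(1,2\kappa(1-t)^{-2}\big),\qquad\int_0^1a|E_t|\,dt\le2\sqrt{2\kappa}.
$$
By \eqref{der}, $\frac{d}{dt}\int P_{h,0}(w)=-J(p_{h,0}(w))\le-\int\varphi\,p_{h,0}(w)$. We integrate over $(0,1)$ and let $h\to0$, obtaining
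$$
\|w(1)\|_1\le1-\frac1{1+\kappa}\int_0^1(1-a|E_t|)\,dt\le\kappa+2\sqrt{2\kappa}\le4\sqrt\kappa .\qedhere
$$
\end{proof}

The last lemma replaces a profile by a cloud of small copies of another one. In its proof we modify a test function on well chosen annuli, a device which is standard for perforated domains (see \cite{AB}).

\begin{lemma}\label{dust}
Let $F$ and $G$ be profiles with $\|F\|_*\le a$ and $\|G\|_*\le a$. There is $c>0$ such that, for every integer $m\ge1$, one can choose disjoint balls $B_i=B_d(x_i)$, $1\le i\le m$, of radius $d=c\,m^{-1/N}$, for which the profiles
$$
\Phi_m=\sum_{i=1}^mG^{(r)}(\cdot-x_i),\qquad r=m^{-1/(N-1)},
$$
have the following properties as $m\to\infty$: $\Phi_m\weak F$, the support of $\Phi_m$ is eventually contained in any given neighbourhood of $\supp F$, and $\limsup_m\|\Phi_m\|_*\le a$.
\end{lemma}

\begin{proof}
Divide $\RN$ into cubes $Q$ of side $\ell=m^{-1/(2N)}$. Choose integers $m_Q\ge0$ with sum $m$ and $|m_Q-m\int_QF|<1$. As $m\ell^N\ge1$, we have $m_Q\le(\|F\|_\infty+1)m\ell^N$. If $c=\frac14(\|F\|_\infty+1)^{-1/N}$, each cube $Q$ thus contains $m_Q$ disjoint balls of radius $d$. These are the balls $B_i$. Since $\ell\to0$ and $r/d\to0$, the first two properties hold.

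The functions $H_m=\frac1m\sum_i\chi_{B_i}/|B_i|$ are uniformly bounded, are supported in a fixed ball, and converge weakly$^*$ to $F$ in $L^\infty$. The test functions in the definition of $\|\cdot\|_*$ form a relatively compact subset of $L^1_{\rm loc}$, by the theorems of Sobolev and Rellich. Hence $\|H_m-F\|_*\to0$.

Let $\supp G\subset B_{R_0}$ with $R_0\ge1$. Fix an integer $L\ge1$, and let $m$ be so large that $4^LR_0r\le d$. Take $w\in C_c^\infty(\RN)$ with $\int|\nabla w|\le1$. For each $i$, there is a radius $s_i$ among the numbers $2^lR_0r$, $L\le l<2L$, such that the annulus $A_i=\{s_i<|x-x_i|<2s_i\}$ satisfies
$$
\int_{A_i}|\nabla w|\le\frac1L\int_{B_i}|\nabla w| .
$$
Let $\bar w_i$ be the mean of $w$ on $A_i$. Choose $\psi_i\in C_c^\infty(B_{2s_i}(x_i))$ with $0\le\psi_i\le1$, $\psi_i=1$ on $B_{s_i}(x_i)$ and $|\nabla\psi_i|\le2/s_i$, and put
$$
w_i=\psi_i\,(w-\bar w_i),\qquad w_0=w-\sum_{i=1}^mw_i .
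$$
By the Poincar\'e inequality on annuli, with $C=C(N)$,
$$
\sum_{i=0}^m\int|\nabla w_i|\le\int|\nabla w|+\sum_{i=1}^m\frac4{s_i}\int_{A_i}|w-\bar w_i|\le1+\frac CL .
$$
For $x\in B_i$, the difference between $w_0(x)$ and the mean of $w_0$ on $B_i$ is at most $C\int_{B_i}|\nabla w_0(y)|\,|x-y|^{1-N}dy$. We average this inequality over $B_{s_i}(x_i)$, where $w_0=\bar w_i$, and get
$$
\Big|\bar w_i-\frac1{|B_i|}\int_{B_i}w_0\Big|\le Cs_i^{1-N}\int_{B_i}|\nabla w_0| .
$$
Since $s_i^{1-N}/m=(r/s_i)^{N-1}\le2^{-L}$, it follows that
\begin{align*}
\int\Phi_mw&=\sum_{i=1}^m\int G^{(r)}(\cdot-x_i)\,w_i+\frac1m\sum_{i=1}^m\bar w_i\\
&\le a\sum_{i=1}^m\int|\nabla w_i|+\int H_mw_0+C2^{-L}\int|\nabla w_0|\\
&\le\big(a+\|H_m-F\|_*+C2^{-L}\big)\Big(1+\frac CL\Big).
\end{align*}
We take the supremum over $w$, and let $m\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
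Choose $R_1$ such that $B_{R_1}$ contains the supports of $f_0$ and $f_1$, and
$$
\alpha:=\int_{B_{R_1}}S(1)f_1>0 .
$$
Fix $\kappa\in(0,1]$ with $4\sqrt\kappa\le\alpha/2$. Starting from $F_0=f_0$ and $r_0=1$, we define profiles $F_j$ and numbers $\eps_j$, $j\ge1$, by induction. We apply Lemma \ref{dust} with $F=F_{j-1}$ and $a=\max(1,\|F_{j-1}\|_*)$, taking $G=f_1$ if $j$ is odd and $G=f_0$ if $j$ is even. We set $F_j=\Phi_{m_j}$, and denote by $r_j$, $d_j$, $x_{j,i}$ the corresponding radii and centres. Here $m_j$ is so large that:
\begin{enumerate}
\item[a)] $\|F_j\|_*<1+\kappa$, $R_1r_j<d_j$ and $r_j\le r_{j-1}/2$;
\item[b)] $\supp F_j$ lies within distance $r_{j-1}$ of $\supp F_{j-1}$;
\item[c)] $\|\rho_{\eps_l}*(F_j-F_{j-1})\|_1\le2^{-j}$ for $1\le l<j$.
\end{enumerate}
We then choose $\eps_j\le2^{-j}$ such that $\|\rho_{\eps_j}*F_j-F_j\|_1\le2^{-j}$.

The supports of the $F_j$ lie in a fixed ball, so a subsequence converges weakly$^*$ to a probability measure $\mu$. By c),
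\begin{equation}\label{close}
\|S(1)(\rho_{\eps_j}*\mu)-S(1)F_j\|_1\le\|\rho_{\eps_j}*\mu-F_j\|_1\le2^{1-j}.
\end{equation}
By a) and b), $\supp\mu$ is covered by $m_j=r_j^{1-N}$ balls of radius $(R_1+2)r_j$. Hence $\Hh(\supp\mu)<\infty$. Moreover $\int\eta\,d\mu\le2\int|\nabla\eta|$ for $\eta\in{\rm Lip}_c(\RN)$, so that $\mu\le2c_2\Hh$ by Lemma \ref{cut}. Thus $\mu=\theta\,\Hh\res(\Sigma_r\cup\Sigma_u)$, with $\theta$ bounded and $\Sigma_r\cup\Sigma_u=\supp\mu$.

By Theorem \ref{exist}, a subsequence of the odd indices and a subsequence of the even indices produce two limit solutions with datum $\mu$. Let $\lambda'$ and $\lambda''$ be their singular parts at time $1$.

If $j$ is even, $F_j$ is a constant multiple of the characteristic function of $m_j$ balls of radius $Rr_j$ with disjoint closures. Their total perimeter is $m_jr_j^{N-1}=1$. Lemma \ref{fast} and \eqref{close} therefore give $\|\lambda''\|\le\alpha/2$.

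If $j$ is odd, then $S(1)F_j\ge(S(1)f_1)^{(r_j)}(\cdot-x_{j,i})$ for each $i$, since $S(1)$ preserves order. Let $O_j$ be the union of the disjoint balls $B_{R_1r_j}(x_{j,i})$. These sets lie in a fixed ball, and for every $k>0$
$$
\int_{O_j}(S(1)F_j-k)^+\ge\alpha-k|O_j|=\alpha-k|B_{R_1}|\,r_j .
$$
By \eqref{close} and \eqref{lambda}, $\|\lambda'\|\ge\alpha$.

So $\lambda'\ne\lambda''$. By Theorem \ref{main} these measures agree outside $\Sigma_u$, hence they differ on $\Sigma:=\Sigma_u$. By Remark \ref{conv}, the datum $\mu\res\Sigma$ has two limit solutions whose singular parts at time $1$ are $\lambda'\res\Sigma$ and $\lambda''\res\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ACMM} F. Andreu, V. Caselles, J. M. Maz\'on, J. S. Moll, The minimizing total variation flow with measure initial conditions, \emph{Commun. Contemp. Math.} 6 (2004), 431--494.

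\bibitem{ACM} F. Andreu-Vaillo, V. Caselles, J. M. Maz\'on, \emph{Parabolic quasilinear equations minimizing linear growth functionals}, Progress in Mathematics 223, Birkh\"auser, 2004.

\bibitem{AB} N. Ansini, A. Braides, Asymptotic analysis of periodically-perforated nonlinear media, \emph{J. Math. Pures Appl.} 81 (2002), 439--451.

\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.

\bibitem{BCN} G. Bellettini, V. Caselles, M. Novaga, The total variation flow in $\RN$, \emph{J. Differential Equations} 184 (2002), 475--525.

\bibitem{BC} Ph. B\'enilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to analysis and geometry}, Johns Hopkins University Press, 1981, 23--39.

\bibitem{BCO} L. Boccardo, G. Croce, L. Orsina, Nonlinear degenerate elliptic problems with $W^{1,1}_0(\Omega)$ solutions, \emph{Manuscripta Math.} 137 (2012), 419--439.

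\bibitem{BF} M. Bonforte, A. Figalli, Total variation flow and sign fast diffusion in one dimension, \emph{J. Differential Equations} 252 (2012), 4455--4480.

\bibitem{BrF} H. Brezis, A. Friedman, Nonlinear parabolic equations involving measures as initial conditions, \emph{J. Math. Pures Appl.} 62 (1983), 73--97.

\bibitem{BBCN} L. Bungert, M. Burger, A. Chambolle, M. Novaga, Nonlinear spectral decompositions by gradient flows of one-homogeneous functionals, \emph{Anal. PDE} 14 (2021), 823--860.

\bibitem{CD} G. Crasta, V. De Cicco, Anzellotti's pairing theory and the Gauss--Green theorem, \emph{Adv. Math.} 343 (2019), 935--970.

\bibitem{DCP} E. De Giorgi, F. Colombini, L. C. Piccinini, \emph{Frontiere orientate di misura minima e questioni collegate}, Scuola Normale Superiore, Pisa, 1972.

\bibitem{MZ} N. G. Meyers, W. P. Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for BV functions, \emph{Amer. J. Math.} 99 (1977), 1345--1360.

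\bibitem{Pi} M. Pierre, Nonlinear fast diffusion with measures as data, in \emph{Nonlinear parabolic equations: qualitative properties of solutions}, Pitman Res. Notes Math. Ser. 149, Longman, 1987, 179--188.

\bibitem{RT} C. A. Rogers, S. J. Taylor, Functions continuous and singular with respect to a Hausdorff measure, \emph{Mathematika} 8 (1961), 1--31.

\bibitem{V} J. L. V\'azquez, Finite-time blow-down in the evolution of point masses by planar logarithmic diffusion, \emph{Discrete Contin. Dyn. Syst.} 19 (2007), 1--35.

\end{thebibliography}

\end{document}
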